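\documentclass[12pt,a4paper]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{fact}[theo]{Fact}
\numberwithin{equation}{section}

\newcommand{\alpl}{\ensuremath{\mathrm{AL}_p\mathrm{L}}}
\newcommand{\lBL}{\mathcal{L}_{\mathrm{BL}}}
\newcommand{\lS}{\mathcal{L}_{\sigma}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Generic automorphisms of $L^p$ lattices]
{Generic automorphisms of $L^p$ lattices via a telescoping sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Scielzo's theorem that the Rokhlin axioms define the
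model companion of the theory of atomless $L^p$ lattices with an automorphism,
and that this companion eliminates quantifiers and is stable. The argument
rests on one telescoping sum, which turns a lattice homomorphism into an almost
equivariant embedding. It uses neither the Rokhlin lemma nor forking.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns the continuous model theory of Banach $L^p$ lattices with a
distinguished automorphism, for a fixed $1\le p<\infty$. Without the
automorphism the situation is well understood: the theory \alpl\ of atomless
$L^p$ lattices eliminates quantifiers, by Henson and Iovino \cite{HI}, and is
stable, by Ben Yaacov, Berenstein and Henson \cite{BBH}.

Let $T_\sigma$ be the theory of a model of \alpl\ with an arbitrary
automorphism. Extending the work of Berenstein and Henson on probability
algebras \cite{BH}, Scielzo \cite{Sci23} showed that $T_\sigma$ has a model
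companion $T_A$, obtained by adding a sequence of \emph{Rokhlin axioms}. To
embed a model of $T_\sigma$ in a model of $T_A$, he realises the automorphism
as a non-singular transformation and applies a functional Rokhlin lemma. For
model completeness, he reduces to $p=1$, builds three towers, and compares the
terms of a formula level by level. Quantifier elimination and stability then
come from the theory of forking. He later treated amenable groups in
\cite{Sci24}, by means of a non-singular Ornstein--Weiss theorem.

Here we derive the theorem from the observation that a sum
\[
  J=\sum_{k<n}\tau^k\varphi\,\sigma^{-k}
\]
intertwines $\sigma$ and $\tau$ up to two boundary terms. One choice of
$\varphi$ embeds every model of $T_\sigma$ in an ultrapower of a shift, where
the Rokhlin axioms can be checked by hand. A second choice gives model
completeness. It needs a single tower, in the smaller model, because whatever
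lies outside that tower can be spread evenly over its levels. Finally, the
explicit form of the first embedding yields quantifier elimination. All values
of $p$ and all density characters are handled at once.

Sums of this kind are classical. They underlie the conjugacy lemma of Halmos
\cite{Hal} and the transference principle of Calder\'on \cite{Cal}, and our
embedding into a shift is the usual transference map. We also keep three ideas
from \cite[Section~3]{Sci23}: making a tower exact by saturation, cutting it at
a level of small mass, and applying the model completeness of \alpl\ to its
base. No result of \cite{Sci23} is assumed. We do not revisit its description
of forking, or its results on isolated types and conjugacy classes.

The note has two further sections. Section~\ref{sec:aut} fixes the notation and
proves the telescoping lemma. Section~\ref{sec:TA} applies it twice to obtain
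the model companion, and then deduces quantifier elimination and stability.

\section{Homomorphisms and automorphisms of $L^p$ lattices}\label{sec:aut}

By an \emph{$L^p$ lattice} we mean a Banach lattice isometrically isomorphic to
some real $L^p(X,\mu)$; see \cite[Section~2.7]{MN}. Elements $x,y$ are
\emph{disjoint} if $\abs x\wedge\abs y=0$, and then
$\norm{x+y}^p=\norm x^p+\norm y^p$. Two subspaces are called disjoint if each
element of one is disjoint from each element of the other.

A \emph{lattice homomorphism} is a linear map $\varphi$ with
$\varphi\abs x=\abs{\varphi x}$. It satisfies
$\norm{\varphi x}\le\norm{\varphi u}$ whenever $\abs x\le u$, and a finite sum
of lattice homomorphisms with pairwise disjoint ranges is again one. A
\emph{lattice embedding} is an isometric lattice homomorphism, and an
\emph{automorphism} is a lattice embedding of a lattice onto itself.

For $g\ge0$, let $P_g$ be multiplication by the indicator function of the
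support of $g$. By dominated convergence, $P_gx=\lim_m (x\wedge mg)$ for
$x\ge0$. Hence $P_g$ maps every closed vector sublattice containing $g$ into
itself, and $\sigma P_g\sigma^{-1}=P_{\sigma g}$ for every automorphism
$\sigma$.

\subsection{Almost equivariant embeddings}
Sums indexed by $k<n$ run over $k=0,\dots,n-1$.

\begin{lemma}[Telescoping lemma]\label{telescope}
Let $\sigma$ and $\tau$ be automorphisms of $L^p$ lattices $E$ and $F$, let
$n>0$, and let $\varphi\colon E\to F$ be a lattice homomorphism such that
\begin{enumerate}
\item[(a)] the subspaces $\tau^k\varphi(E)$, for $0\le k<n$, are pairwise
disjoint;
\item[(b)] $\sum_{k<n}\norm{\varphi\sigma^{-k}x}^p=\norm x^p$ for all $x\in E$.
\end{enumerate}
Then $J=\sum_{k<n}\tau^k\varphi\,\sigma^{-k}$ is a lattice embedding, and
\[
  \norm{J\sigma x-\tau Jx}\le 2\norm{\varphi\sigma x}
  \qquad\text{for all }x\in E.
\]
\end{lemma}

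\begin{proof}
By (a), $J$ is a lattice homomorphism and $\norm{Jx}^p$ is the sum in (b), so
$J$ is isometric. All but two terms cancel in
\[
  J\sigma x-\tau Jx=\varphi\sigma x-\tau^n\varphi\,\sigma^{1-n}x .
\]
These two terms have the same norm, as one sees by subtracting (b) for $x$ from
(b) for $\sigma x$.
\end{proof}

\section{Model theory of the Rokhlin axioms}\label{sec:TA}

We use continuous logic as in \cite{BBHU}. An $L^p$ lattice is viewed, through
its unit ball, as a structure in the language
$\lBL=\{0,-,\frac{x+y}2,\abs{\,\cdot\,},\norm{\,\cdot\,}\}$. Variables
therefore range over the unit ball, and $\lBL$-embeddings are the restrictions
of lattice embeddings. The models of \alpl\ are the non-zero atomless $L^p$
lattices. We identify every structure with its diagonal copy in an ultrapower.

\begin{fact}[{\cite[Example~13.18]{HI}, \cite{BBH}; see also
\cite[Section~17]{BBHU}}]\label{alpl}
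The theory \alpl\ is complete, eliminates quantifiers, and is stable.
\end{fact}

In particular, an inclusion $B\subseteq N$ between models of \alpl\ is
elementary, so $N$ embeds over $B$ in an ultrapower of $B$.

Let $\lS=\lBL\cup\{\sigma\}$, and let $T_\sigma$ say that $\sigma$ is an
automorphism of a model of \alpl. As in \cite{Sci23}, the theory $T_A$ consists
of $T_\sigma$ and the conditions $R_n=0$ for $n>0$, where $R_n$ is the sentence
\[
  \sup_x\inf_y\,\max\Bigl\{
  \max_{0<i<n}\bigl\lVert\sigma^i\abs y\wedge\abs y\bigr\rVert,\
  \Bigl\lVert\Bigl(\sum_{k<n}\sigma^k\abs y-\abs x\Bigr)^{-}\Bigr\rVert,\
  \bigl(\norm y-\norm x\bigr)^+\Bigr\}.
\]
For $x,y\ge0$, the maximum vanishes exactly when
\begin{equation}\label{exact}
  y,\sigma y,\dots,\sigma^{n-1}y\text{ are pairwise disjoint},\qquad
  x\le\sum_{k<n}\sigma^ky,\qquad \norm y\le\norm x.
\end{equation}
Since $T_A$ contains $T_\sigma$, it is the model companion of $T_\sigma$ as soon
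as it is model complete and every model of $T_\sigma$ embeds in one of its
models. We begin with the second property.

Given $E\models\alpl$, let $S$ be the shift $(Sx)_i=x_{i-1}$ on the atomless
$L^p$ lattice $\ell^p(\zz,E)$, and let $\iota\colon E\to\ell^p(\zz,E)$ be the
inclusion of the coordinate $0$. Fix a non-principal ultrafilter $\cV$ on the
positive integers, and write $E^*$ for the ultrapower
$(\ell^p(\zz,E),S)^{\cV}$.

\begin{lemma}\label{embedding}
The structure $E^*$ is a model of $T_A$. If $(M,\sigma)\models T_\sigma$ and
$j\colon M\to E$ is a lattice embedding, then
\begin{equation}\label{transfer}
  j^*x=\Bigl(n^{-1/p}\sum_{k<n}S^k\iota j\,\sigma^{-k}x\Bigr)_{n\to\cV}
\end{equation}
defines an $\lS$-embedding $j^*\colon M\to E^*$. Taking $E=M$ and
$j=\mathrm{id}$ shows that every model of $T_\sigma$ embeds in a model of $T_A$.
\end{lemma}

\begin{proof}
Fix $n$ and let $P$ be the projection of $\ell^p(\zz,E)$ onto the coordinates
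in $n\zz$. For $x\ge0$, put $y=\bigvee_{k<n}PS^{-k}x$. The elements $S^ky$, for
$0\le k<n$, live on different residue classes modulo $n$, and
\[
  x=\sum_{k<n}S^kPS^{-k}x\le\sum_{k<n}S^ky,\qquad
  \norm y^p\le\sum_{k<n}\norm{PS^{-k}x}^p=\norm x^p.
\]
This is \eqref{exact}, so the shift and its ultrapower $E^*$ are models of
$T_A$.

Next, Lemma~\ref{telescope} applies to $\varphi=n^{-1/p}\iota j$ and $\tau=S$.
It says that the $n$-th entry of \eqref{transfer} is a lattice embedding $J_n$
with $\norm{J_n\sigma x-SJ_nx}\le2n^{-1/p}\norm x$. The error disappears in the
ultrapower.
\end{proof}

For model completeness we use the same lemma, with the levels of a tower in
place of the coordinates of the shift.

\begin{lemma}\label{retraction}
Let $M\subseteq N$ be models of $T_A$, with $M$ $\aleph_1$-saturated. Let $a$ be
a finite tuple in $M$, let $u\in N$ be positive, and let $n>0$. Then there are
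an ultrapower $M^{\cU}$ and a lattice embedding $J\colon N\to M^{\cU}$ such that
$Ja=a$ and
\[
  \norm{J\sigma x-\sigma Jx}\le 2n^{-1/p}\norm u
  \qquad\text{whenever }\abs{\sigma x}\le u.
\]
\end{lemma}

\begin{proof}
All projections below act on $N$. Take a non-zero $e\in M$ that dominates the
moduli of the entries of $a$, and let $f\in M$ be
$\sum_{k\in\zz}2^{-\abs k}\sigma^ke$, normalised to have norm one. As
$f/2\le\sigma f\le 2f$, the projections $P_f$ and $Q=1-P_f$ commute with
$\sigma$. Moreover, $Qa=0$.

By $R_n$ and saturation, some positive $y\in M$ satisfies \eqref{exact} for
$x=f$. Put $g=y\wedge f$. The supports of $g,\sigma g,\dots,\sigma^{n-1}g$
partition the support of $f$, so
\begin{equation}\label{tower}
  \sum_{k<n}\sigma^kP_g\sigma^{-k}=P_f .
\end{equation}
This remains true if $g$ is replaced by any $\sigma^ig$. Since
$\sum_{i<n}\norm{P_{\sigma^ig}u}^p=\norm{P_fu}^p$, we may thus assume that
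$\norm{P_gu}^p\le\norm{P_fu}^p/n$.

The base $B=P_gM\subseteq M$ is a non-zero atomless $L^p$ lattice. By
Fact~\ref{alpl}, there are an ultrafilter $\cU$ and a lattice embedding
$\theta\colon N\to B^{\cU}\subseteq M^{\cU}$ which is the identity on $B$. Define
\[
  \varphi=\theta\circ\bigl(P_g+n^{-1/p}Q\bigr)\colon N\to M^{\cU}.
\]
This is a lattice homomorphism, because $P_g$ and $Q$ have disjoint ranges. It
satisfies condition (a) of Lemma~\ref{telescope}, because
$B,\sigma B,\dots,\sigma^{n-1}B$ are pairwise disjoint and hence so are their
ultrapowers. It satisfies (b), because by \eqref{tower}
\[
  \sum_{k<n}\norm{\varphi\sigma^{-k}x}^p
  =\sum_{k<n}\Bigl(\norm{P_g\sigma^{-k}x}^p+\frac1n\norm{Qx}^p\Bigr)
  =\norm{P_fx}^p+\norm{Qx}^p=\norm x^p.
\]
So $J=\sum_{k<n}\sigma^k\varphi\,\sigma^{-k}$ is a lattice embedding. If
$\abs{\sigma x}\le u$, then $\norm{J\sigma x-\sigma Jx}\le2\norm{\varphi u}$,
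and
\[
  \norm{\varphi u}^p=\norm{P_gu}^p+\frac1n\norm{Qu}^p\le\frac1n\norm u^p.
\]
Finally, $Q\sigma^{-k}a=0$ and $P_g\sigma^{-k}a$ is a tuple in $B$, which
$\theta$ fixes. Therefore $Ja=\sum_{k<n}\sigma^kP_g\sigma^{-k}a=P_fa=a$.
\end{proof}

We recall Robinson's test, whose usual proof by alternating elementary chains
applies without change in continuous logic.

\begin{fact}\label{robinson}
A theory is model complete if, for all models $M\subseteq N$, all finite tuples
$a$ in $M$ and $b$ in $N$, and every quantifier-free formula $\chi(x,y)$,
\[
  \bigl(\inf\nolimits_x\chi(x,a)\bigr)^M\le\chi^N(b,a).
\]
\end{fact}

\begin{lemma}\label{mc}
The theory $T_A$ is model complete.
\end{lemma}

\begin{proof}
Let $M$, $N$, $a$, $b$, $\chi$ be as in Fact~\ref{robinson}. Replacing $M$ and
$N$ by their ultrapowers along $\cV$ changes neither side of the inequality, so
we may assume that $M$ is $\aleph_1$-saturated. Put $c=(b,a)$. Since $\sigma$
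commutes with the lattice operations, we can write
$\chi(z)=\psi(z,\sigma z,\dots,\sigma^\ell z)$ with $\psi$ a quantifier-free
$\lBL$-formula. Choose $u\in N$ that dominates the moduli of the entries of
$c,\sigma c,\dots,\sigma^\ell c$, and for each $n$ let $J_n\colon N\to M_n$ be
given by Lemma~\ref{retraction}. By induction on $i\le\ell$, every entry $z$ of
$c$ satisfies
\[
  \norm{J_n\sigma^iz-\sigma^iJ_nz}\le 2i\,n^{-1/p}\norm u .
\]
Lattice embeddings preserve $\psi$, so the uniform continuity of $\psi$ gives
$\chi^{M_n}(J_nc)\to\chi^N(c)$. As $J_nc=(J_nb,a)$ and $M\prec M_n$, each
$\chi^{M_n}(J_nc)$ is at least $(\inf_x\chi(x,a))^M$, and hence so is the
limit.
\end{proof}

Lemmas~\ref{embedding} and~\ref{mc} together give Scielzo's theorem.

\begin{theo}\label{main}
For every $1\le p<\infty$, the theory $T_A$ is the model companion of
$T_\sigma$.
\end{theo}

\subsection{Quantifier elimination}
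In \eqref{transfer}, the element $j^*x$ depends only on the sequence
$(j\sigma^kx)_{k\in\zz}$. This allows us to amalgamate automorphisms simply by
amalgamating the underlying lattices.

\begin{theo}\label{qe}
The theory $T_A$ is complete and eliminates quantifiers.
\end{theo}

\begin{proof}
It suffices to show that finite tuples $a_1$ and $a_2$, in models $M_1$ and
$M_2$ of $T_A$, have the same type whenever they have the same quantifier-free
type. Completeness is the case $a_1=a_2=0$.

The sequences $(\sigma^ka_1)_{k\in\zz}$ and $(\sigma^ka_2)_{k\in\zz}$ have the
same quantifier-free $\lBL$-type, since any finite set of indices can be made
non-negative by applying a power of $\sigma$. By Fact~\ref{alpl}, they have the
same $\lBL$-type. So there are $E\models\alpl$ and lattice embeddings
$j_i\colon M_i\to E$ such that $j_1\sigma^ka_1=j_2\sigma^ka_2$ for all
$k\in\zz$. By \eqref{transfer}, we have $j_1^*a_1=j_2^*a_2$ in $E^*$. Both
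$j_1^*$ and $j_2^*$ are elementary by Lemma~\ref{mc}, so $a_1$ and $a_2$ have
the same type.
\end{proof}

\subsection{Stability}
What remains is a standard count of types. A complete theory in a countable
language is stable if and only if it has at most $2^{\aleph_0}$ types in
finitely many variables over each set of size at most $2^{\aleph_0}$; see
\cite[Section~14]{BBHU}.

\begin{theo}
The theory $T_A$ is stable.
\end{theo}

\begin{proof}
Let $C$ be a parameter set of size at most $2^{\aleph_0}$. By Theorem~\ref{qe},
the type of a finite tuple $a$ over $C$ is determined by the $\lBL$-types of the
tuples $(a,\sigma a,\dots,\sigma^\ell a)$, for $\ell<\omega$, over
$\bigcup_{k\ge0}\sigma^kC$. As \alpl\ is stable, this leaves at most
$(2^{\aleph_0})^{\aleph_0}=2^{\aleph_0}$ possibilities.
\end{proof}

\end{document}
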